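\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Hochster's Theta Pairing and Thickened Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D07, 13H15}
\keywords{Theta pairing, flat families, hypersurface singularities,
eta pairing}

\begin{abstract}
We give a short proof of the theorem of Celikbas and Walker that
Hochster's $\theta$ pairing does not vary in a flat family. The proof
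computes one length in two ways and then uses the fact that a bounded
arithmetic progression is constant. It needs no normalization of the
base, and no regularity or periodicity over the total space. Since the
equation of the hypersurface never appears, the same argument applies
to Dao's $\eta$ pairing for complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be the quotient of a regular ring by one element, and suppose
$R$ has finite dimension and is singular only at finitely many maximal
ideals. If $M$ and $N$ are finitely generated $R$-modules, then for
large $i$ the length of $\Tor_i^R(M,N)$ is finite and depends only on
the parity of $i$. The even value minus the odd value is Hochster's
pairing $\theta^R(M,N)$ \cite{Ho}.

Celikbas and Walker \cite[Theorem 2.7]{CW} proved that this number,
with lengths replaced by dimensions over the ground field, stays the
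same when $R$, $M$ and $N$ move in a flat family $A \to B$ over a
connected Noetherian base $A$. They deduced that $\theta$ respects
algebraic equivalence, and they carried results on its sign from
characteristic $0$ to characteristic $p$. Their proof pulls the family
back to a dvr obtained by normalization, a step that rests on the
Krull--Akizuki theorem \cite[11.7]{Mat}. It then uses the ascent of
regularity along flat maps \cite[23.7]{Mat}, the structure theorem for
modules over a dvr, and finally the periodicity
$\Tor_i^B(M,N) \cong \Tor_{i+2}^B(M,N)$ over the total space, which
makes the torsion terms cancel.

Related results have since been obtained in more special settings.
Buchweitz and van Straten \cite[\S 6]{BvS} treat one-parameter
analytic deformations, where the base is the dvr $\CC\{t\}$ from the
outset. Dao and Kurano \cite{DK} show that $\theta$ respects numerical
equivalence, and hence algebraic equivalence, on a fixed local
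hypersurface that admits a resolution of singularities; their method
uses bivariant classes.

The purpose of this note is to prove the theorem of \cite{CW} in its
full generality, stated below as Theorem \ref{main}, without any of
the four tools listed above. To compare the fibers over adjacent primes
$p \subset q$ of $A$, we look at a thickening of the fiber over $q$,
of some length $e$. Computing the length of its $i$-th Tor module in
two ways gives
$$
e\,\bigl(b_i(q) - b_i(p)\bigr) = c_i + c_{i-1}
\quad \text{with } c_i \geq 0,
$$
where $b_i$ is the dimension of the $i$-th Tor module of a fiber.
Nothing needs to be known about the error terms $c_i$ except their
sign: the equation itself forces $(c_{2i})$ to be, eventually, a
bounded arithmetic progression whose common difference is $e$ times
the jump in $\theta$. Thus the only periodicity we use is the one
needed to define $\theta$. For this reason the argument also works for
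other isolated singularities --- see Proposition \ref{P1} and
Corollary \ref{C1}.

We keep from \cite{CW} the base change isomorphism for Tor, the
passage to adjacent primes, the use of supports to obtain finiteness
over $A$, and the exact sequence of multiplication by a parameter.
All of these are proved again here. The length formula \eqref{E0} is
classical; see \cite[Appendix A]{Fu}. Error terms of the shape
$c_i + c_{i-1}$ are familiar from the Morse inequalities
\cite[\S 5]{Mi}. The idea that they disappear on averaging over many
degrees is the one Dao uses to show that his $\eta$ pairing is additive
\cite[Theorem 4.3]{Da}; see also \cite{HK}.

\section{Main Theorem}

Rings are commutative and Noetherian, and $k(p)$ denotes the residue
field at a prime $p$. Given a ring map $A \to L$, we abbreviate
$Y \otimes_A L$ to $Y_L$. The terminology is that of \cite{CW}.

\begin{defn}
An $A$-algebra $S$ is {\em essentially of finite type} if it is a
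localization of a quotient of some $A[x_1, \dots, x_d]$. It is
{\em essentially smooth} if, in addition, it is flat over $A$ and
$S_L$ is regular for every map from $A$ to a field $L$.
\end{defn}

\begin{defn} \label{D1}
Let $C$ be an $A$-algebra, $f \in C$ and $B = C/(f)$. These data form
a {\em flat family of hypersurfaces with isolated singularities} if
\begin{enumerate}
\item $A$ has connected spectrum,
\item the $A$-algebra $C$ is essentially smooth,
\item the $A$-algebra $B$ is flat, and
\item for some ideal $I \subseteq B$, the $A$-module $B/I$ is finitely
generated and the $A$-algebra $B_\fn$ is essentially smooth for each
prime $\fn \not\supseteq I$.
\end{enumerate}
\end{defn}

\begin{defn} \label{D2}
Given such a family, finitely generated $B$-modules $M$ and $N$ that
are flat over $A$, and a map $\alpha: A \to L$ to a field, put
$$
b_i(\alpha) = \dim_L \Tor_i^{B_L}(M_L, N_L)
$$
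and
$$
\widetilde{\theta}_\alpha(M,N) = b_{2i}(\alpha) - b_{2i-1}(\alpha)
\quad \text{for } i \gg 0.
$$
When $\alpha$ is the map $A \to k(p)$, we write $b_i(p)$ and
$\widetilde{\theta}_p(M,N)$.
\end{defn}

We recall why this definition makes sense. The ring $B_L$ has finite
dimension and is regular away from the finitely many maximal ideals
$\fm$ containing $IB_L$, whose residue fields are finite over $L$. So
for $i \gg 0$ the module $\Tor_i^{B_L}(M_L,N_L)$ is finite dimensional
and is the sum of its localizations at these $\fm$. Each $(B_L)_\fm$
is a regular local ring modulo one element, and over such a ring the
minimal free resolution of a finitely generated module eventually
repeats with period two \cite[Theorem 6.1]{Ei}. Hence
$b_{i+2}(\alpha) = b_i(\alpha) < \infty$ for $i \gg 0$.

\begin{rmk}
Let $D$ be a one-dimensional local domain and $t \in D$ a non-zero
non-unit. Every finitely generated $D$-module $H$ satisfies
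\begin{equation} \label{E0}
\len(H/tH) - \len(0:_H t) = \len(D/tD) \cdot \rank(H).
\end{equation}
Indeed, both sides are additive on short exact sequences (the left
side by the snake lemma), they agree on $D$ and on its residue field,
and $H$ has a finite filtration whose factors are of these two kinds.
\end{rmk}

We can now state the theorem.

\begin{thm}[Celikbas--Walker] \label{main}
Let $A \to B = C/(f)$ be a flat family of hypersurfaces with isolated
singularities, and let $M$ and $N$ be finitely generated $B$-modules
that are flat over $A$. Then $\widetilde{\theta}_\alpha(M,N)$ takes
the same value for all maps $\alpha: A \to L$ from $A$ to a field.
\end{thm}

\begin{eg}
The individual numbers $b_i$ can jump. Let $B = A[x,y]/(xy)$,
$M = B/(x)$ and $N = B/(y) \oplus B/(x-a,y)$, where $a \in A$. The
maps in a free resolution of $M$ are alternately $x$ and $y$, so the
pair $(b_{2i}(\alpha), b_{2i-1}(\alpha))$ is $(1,0)$ if
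$\alpha(a) \neq 0$ and $(2,1)$ if $\alpha(a) = 0$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{main}]
For an $A$-module $W$, set
$$
T_i(W) = \Tor_i^B(M, N \otimes_A W).
$$
These functors are $A$-linear and commute with localization, and they
take short exact sequences to long exact sequences because $N$ is
$A$-flat. Since $B$ and $M$ are $A$-flat, a $B$-free resolution of $M$
remains a resolution after applying $- \otimes_A L$. Therefore
\begin{equation} \label{E1}
\Tor_i^B(M,Y) \cong \Tor_i^{B_L}(M_L,Y)
\quad \text{for every $B_L$-module $Y$},
\end{equation}
and in particular $b_i(\alpha) = \dim_L T_i(L)$.

Write $B$ as a localization of a quotient of $A[x_1, \dots, x_d]$. We
claim that $T_i(W)$ is finitely generated over $A$ whenever $W$ is and
$i > d$. Let $\fn \not\supseteq I$ be a prime of $B$ and take
$L = k(\fn \cap A)$. The local ring $B_\fn \otimes_A L$ is regular of
dimension at most $d$, so \eqref{E1} gives $\Tor_i^B(M,k(\fn)) = 0$
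for $i > d$. This says that the minimal free resolution of $M_\fn$ has
length at most $d$, and so $T_i(W)_\fn = 0$. The finitely generated
$B$-module $T_i(W)$ is thus killed by a power of $I$, and the claim
follows because $B/I$ is finite over $A$.

If $p = \ker(\alpha)$, then $T_i(L) \cong T_i(k(p)) \otimes_{k(p)} L$,
so $b_i(\alpha) = b_i(p)$. As $A$ is Noetherian with connected
spectrum, any two of its primes are joined by a finite zigzag of
inclusions, each of which refines to a finite saturated chain. It is
therefore enough to compare two primes $p \subsetneq q$ with no prime
strictly between them. Then $D = A_q/pA_q$ is a one-dimensional local
domain with fraction field $k(p)$ and residue field $k(q)$. Choose a
non-zero non-unit $t \in D$ and let $e = \len(D/tD) \geq 1$. For
$i \geq d+2$, we compute the length of the $D$-module $T_i(D/tD)$ in
two ways.

First, by the claim, $H_j = T_j(D) = T_j(A/p)_q$ is a finitely
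generated $D$-module for $j > d$, and its rank is $b_j(p)$. The
sequence $0 \to D \xrightarrow{t} D \to D/tD \to 0$ gives an exact
sequence
$$
0 \to H_i/tH_i \to T_i(D/tD) \to (0:_{H_{i-1}} t) \to 0.
$$
Setting $u_j = \len(0:_{H_j} t)$ and using \eqref{E0}, we get
\begin{equation} \label{E2}
\len T_i(D/tD) = e\, b_i(p) + u_i + u_{i-1}.
\end{equation}

Second, take a composition series
$0 = W_0 \subset \dots \subset W_e = D/tD$, and let $K_{i,s}$ be the
kernel of $T_i(W_{s-1}) \to T_i(W_s)$. For $1 \leq s \leq e$ there is
an exact sequence
$$
0 \to K_{i,s} \to T_i(W_{s-1}) \to T_i(W_s) \to T_i(k(q))
\to K_{i-1,s} \to 0.
$$
The module $T_i(k(q)) = T_i(A/q)_q$ has finite length by the claim,
and hence so do the other terms, by induction on $s$. Setting
$v_i = \sum_s \len K_{i,s}$ and summing over $s$, we get
\begin{equation} \label{E3}
\len T_i(D/tD) = e\, b_i(q) - v_i - v_{i-1}.
\end{equation}

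With $c_i = u_i + v_i \geq 0$, equations \eqref{E2} and \eqref{E3}
yield
\begin{equation} \label{E4}
e\,\bigl(b_i(q) - b_i(p)\bigr) = c_i + c_{i-1}
\quad \text{for } i \geq d+2.
\end{equation}
In particular $0 \leq c_i \leq e\, b_i(q)$. Since $b_i(q)$ is
eventually periodic, the $c_i$ are bounded. On the other hand,
subtracting \eqref{E4} in degree $2i-1$ from \eqref{E4} in degree $2i$
gives
$$
c_{2i} - c_{2i-2}
= e\,\bigl(\widetilde{\theta}_q(M,N) - \widetilde{\theta}_p(M,N)\bigr)
\quad \text{for all } i \gg 0.
$$
A bounded arithmetic progression is constant, so
$\widetilde{\theta}_q(M,N) = \widetilde{\theta}_p(M,N)$.
\end{proof}

\section{Some Consequences of the Proof}

Neither $C$ nor $f$ was used in deriving \eqref{E4}. In this section,
then, $B$ is any localization of a quotient of $A[x_1, \dots, x_d]$
satisfying conditions (1), (3) and (4) of Definition \ref{D1}. The
modules $M$ and $N$ and the numbers $b_i$ are as in Definition
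\ref{D2}; we have seen that $b_i$ is finite for $i > d$.

\begin{prop} \label{P1}
Let $r \geq 1$, and assume $b_i(p) = o(i^r)$ for each
$p \in \Spec(A)$. If $\alpha$ and $\beta$ are maps from $A$ to fields,
then
$$
\sum_{i=d+2}^n (-1)^i \bigl(b_i(\beta) - b_i(\alpha)\bigr) = o(n^r)
\quad \text{as } n \to \infty.
$$
\end{prop}

\begin{proof}
As before, it suffices to treat the residue fields of adjacent primes
$p \subsetneq q$. By \eqref{E4}, the sum then telescopes to
$\bigl((-1)^n c_n + (-1)^d c_{d+1}\bigr)/e$, and
$0 \leq c_n \leq e\, b_n(q) = o(n^r)$.
\end{proof}

Complete intersections satisfy this growth condition. Namely, let $R$
be a regular local ring modulo a regular sequence of length at most
$r$, where $r \geq 1$. Let $U$ and $V$ be finitely generated
$R$-modules such that $\ell_i = \len \Tor_i^R(U,V)$ is finite for all
$i \geq i_0$. Dao \cite[Theorems 4.1 and 4.3]{Da} shows that
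$\ell_i = O(i^{r-1})$ and that the limit
$$
\eta_r^R(U,V) = \lim_{n \to \infty} \frac{1}{n^r}
\sum_{i=i_0}^n (-1)^i \ell_i
$$
exists. For a hypersurface one has $\theta = 2\eta_1$, so the next
statement extends Theorem \ref{main}.

\begin{cor} \label{C1}
Let $r \geq 1$. Assume that, for each $p \in \Spec(A)$, every local
ring of $B_{k(p)}$ is a regular local ring modulo a regular sequence
of length at most $r$. Then the limit
$$
\lim_{n \to \infty} \frac{1}{n^r} \sum_{i=d+2}^n (-1)^i b_i(\alpha)
$$
exists and has the same value for all maps $\alpha$ from $A$ to a
field.
\end{cor}

\begin{proof}
Let $p = \ker(\alpha)$ and $L = k(p)$. For $i > d$ we have
$$
b_i(\alpha) = b_i(p) = \sum_\fm \, [k(\fm):L] \cdot
\len_{(B_L)_\fm} \Tor_i^{B_L}(M_L,N_L)_\fm,
$$
where $\fm$ runs over the finitely many maximal ideals of $B_L$ that
contain $IB_L$. Dao's results, applied to each term, show that the
limit exists and that $b_i(p) = O(i^{r-1})$. Now apply Proposition
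\ref{P1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BvS}
R.-O. Buchweitz and D. van Straten,
\emph{An index theorem for modules on a hypersurface singularity},
Mosc. Math. J. \textbf{12} (2012), 237--259.

\bibitem{CW}
O. Celikbas and M. E. Walker,
\emph{Hochster's theta pairing and algebraic equivalence},
Math. Ann. \textbf{353} (2012), 359--372; arXiv:1011.4886.

\bibitem{Da}
H. Dao,
\emph{Asymptotic behavior of Tor over complete intersections and
applications}, arXiv:0710.5818.

\bibitem{DK}
H. Dao and K. Kurano,
\emph{Hochster's theta pairing and numerical equivalence},
J. K-Theory \textbf{14} (2014), 495--525.

\bibitem{Ei}
D. Eisenbud,
\emph{Homological algebra on a complete intersection, with an
application to group representations},
Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{Fu}
W. Fulton,
\emph{Intersection theory}, second ed., Springer, Berlin, 1998.

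\bibitem{Ho}
M. Hochster,
\emph{The dimension of an intersection in an ambient hypersurface},
Algebraic geometry (Chicago, 1980), Lecture Notes in Math., vol. 862,
Springer, Berlin, 1981, 93--106.

\bibitem{HK}
T. H\"uttemann and D. Kucerovsky,
\emph{An Euler characteristic for unbounded chain complexes},
arXiv:2604.13874.

\bibitem{Mat}
H. Matsumura,
\emph{Commutative ring theory}, Cambridge University Press,
Cambridge, 1986.

\bibitem{Mi}
J. Milnor,
\emph{Morse theory}, Ann. of Math. Studies, vol. 51, Princeton
University Press, Princeton, 1963.

\end{thebibliography}

\end{document}
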